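\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\lip}{\mathrm{Lip}^1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\her}{\mathrm{Her}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\prob}{\mathcal{M}}
\newcommand{\uK}{\underline{K}}
\newcommand{\cm}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
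\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Couplings and unitary orbits in $\cs$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl's problem asks when the distance between two unitary orbits can be read off from spectral data. We study it for unital embeddings of $C(X)$, with $X$ a compact connected metric space, into a simple exact $\cs$-algebra with stable rank one and strict comparison. For embeddings that agree on total $K$-theory, the distance equals the optimal matching distance of the spectral measures for every $X$ precisely when the algebra has real rank zero. If it does not, and $X$ is a length space, then equality always holds precisely when $K^1(X)$ is a torsion group. We need neither nuclearity, $\mathcal Z$-stability nor any restriction on the trace simplex. We also compute the distance between the orbits of any two unitaries with full spectrum, and show that for normal elements optimal matching has to be replaced by a smaller tracial distance.
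\end{abstract}

\maketitle

\section{Introduction}

Weyl proved in \cite{Weyl} that the eigenvalues of a self-adjoint matrix move no further than the matrix does. The distance between the unitary orbits of two such matrices is therefore the cost of the best matching of their eigenvalues. The same holds for unitary matrices \cite{BD}, although not for all normal ones \cite{Holbrook}. The question has since been taken up in von Neumann algebras \cite{HN}, for self-adjoint elements of $\mathcal Z$-stable $\cs$-algebras \cite{JST}, and for normal elements of $\cs$-algebras of real rank zero \cite{HL,EL}. In these settings each trace provides a spectral measure, and the cost of matching becomes the $\infty$-Wasserstein, or optimal matching, distance $\delta$.

Jacelon, Strung and Vignati \cite{JSV} posed the problem for unital embeddings $\varphi,\psi\colon C(X)\to A$, measuring the distance $d_U$ between unitary orbits on $1$-Lipschitz functions. Their main result \cite[Theorem 4.11]{JSV} is the formula
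\begin{equation}\label{weyl}
d_U(\varphi,\psi)=\delta(\varphi,\psi)=d_W(\varphi,\psi),
\end{equation}
in which $d_W$ is defined by Cuntz comparison. They require $X$ to be path-connected, to have the $K$-theory of a planar set, and to admit almost optimal transport by homeomorphisms. In addition, either $A$ has real rank zero and finitely many extremal traces and the maps vanish on $K_1$, or $A$ is $\mathcal Z$-stable with a unique trace and $X$ has the $K$-theory of a point.

Jacelon \cite[Theorem 3.1]{J1} later obtained $\delta\le d_U\le k_X\cdot\delta$ for embeddings that agree on $K$-theory. Here $k_X$ measures the efficiency of transport by homeomorphisms, $K^*(X)$ is finitely generated and torsion free, and $A$ is nuclear, $\mathcal Z$-stable and of real rank zero, with compact finite-dimensional extreme tracial boundary. An estimate of the same form for nuclear $\mathcal Z$-stable algebras with a unique trace, when $K^1(X)=0$, appears in \cite{J2}.

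Our purpose is to find out which of these hypotheses are really needed. Following \cite{JSV}, call a $\cs$-algebra \emph{well-behaved} if it is infinite-dimensional, simple, separable, unital and exact, with stable rank one and strict comparison. This covers all finite, simple, separable, unital, exact, $\mathcal Z$-stable algebras \cite{R04}, and also the algebras $\cs_r(\mathbb F_n)$, $n\ge2$ \cite{DHR,AGKP}. Let $A$ be well-behaved, let $X$ be a compact connected metric space, and consider pairs of embeddings that agree on total $K$-theory. We prove the following (Theorem~\ref{main} and Corollary~\ref{iff}).
\begin{itemize}
\item Formula \eqref{weyl} holds for all $X$ and all such pairs if and only if $A$ has real rank zero.
\item For a given length space $X$, it holds for all such pairs if and only if $A$ has real rank zero or $K^1(X)$ is a torsion group.
\end{itemize}
The second statement also applies to star-shaped sets and to every space with the transport property of \cite{JSV}. In particular, the restrictions on traces in the earlier results can all be dropped, and in real rank zero the constant $k_X$ can be replaced by $1$.

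Two further theorems concern single operators. Theorem~\ref{unitaries} gives the exact distance between the orbits of any two unitaries with full spectrum in any well-behaved algebra. It is the cost of a transport problem on the circle in which the de la Harpe--Skandalis determinant prescribes the mean rotation. (For the determinant as an obstruction to approximate unitary equivalence of unitaries, see \cite{Cantier}.) For normal elements, the equality $d_U(x,y)=\delta(x,y)$ stated in \cite[Theorem 4.10 and Corollary 4.12]{JSV} turns out to fail, even in a UHF algebra (Example~\ref{krause}). Theorem~\ref{normal} supplies a tracial formula to take its place.

Our method is to use couplings in place of transport maps. A coupling is a measure on a neighbourhood of the diagonal in $X\times X$, and a homomorphism inducing it has two marginals that are automatically close. The $K$-theory of the marginals can then be corrected, without changing their difference, by a tracially negligible perturbation along the diagonal. To compare the result with $\varphi$ and $\psi$ we need a uniqueness theorem. Such theorems are known for the algebras used in \cite{JSV} (see \cite{Matui}), for nuclear $\mathcal Z$-stable algebras \cite{CGSTW} and for well-behaved algebras with a unique trace \cite{ELN}. We prove one for all well-behaved algebras by the trace-kernel strategy of \cite{Schaf,CGSTW}, which simplifies considerably for commutative domains.

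The measure theory is in \S\ref{measures}, and \S\ref{lower} contains the lower bounds for unitary distances. The uniqueness theorem is proved in \S\ref{machine}. In \S\ref{mainsec} we turn couplings into conjugating unitaries and deduce the results described above.

\section{Coupling measures}\label{measures}

Throughout, $(X,d)$ is a \emph{continuum}, that is, a nonempty compact connected metric space, and $\prob(X)$ is its space of Borel probability measures with the weak-$^*$ topology. Writing $U_r=\{x\mid d(x,U)<r\}$, the \emph{optimal matching distance} is
\[
\delta(\mu,\nu)=\inf\{r>0\mid \mu(U)\le\nu(U_r)\text{ and }\nu(U)\le\mu(U_r)\text{ for all open }U\}.
\]
A \emph{coupling} of $\mu$ and $\nu$ is a measure on $X\times X$ with these marginals. By Strassen's theorem \cite[Theorem 11]{Strassen}, $\delta(\mu,\nu)\le r$ if and only if some coupling is supported in the \emph{tube}
\[
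\Omega_r=\{(x,y)\in X\times X\mid d(x,y)\le r\}.
\]

\begin{definition}\label{tubes}
Let $C_s$ be the connected component of $\Omega_s$ that contains the diagonal, and put
\[
\cm_X(r)=\min\{s\ge0\mid \Omega_r\subseteq C_s\}.
\]
Say that $X$ \emph{has connected tubes} if every $\Omega_r$ is connected, or equivalently if $\cm_X(r)\le r$ for all $r\ge0$.
\end{definition}

The minimum exists because $C_s=X\times X$ for large $s$ and a decreasing intersection of continua is a continuum.

\begin{proposition}\label{examples}
\begin{enumerate}
\item Compact length spaces, and compact star-shaped subsets of normed spaces, have connected tubes.
\item Let $k\ge1$. Suppose that for all fully supported atomless $\mu,\nu\in\prob(X)$ there are continuous maps $h_n\colon X\to X$ with $(h_n)_*\nu\to\mu$ and $\limsup_n\sup_xd(h_n(x),x)\le k\delta(\mu,\nu)$. Then $\cm_X(r)\le kr$ for all $r$.
\end{enumerate}
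\end{proposition}

\begin{proof}
(i) Move $(x,y)\in\Omega_r$ to the diagonal by sliding $y$ to $x$ along a geodesic, or by contracting both points linearly to a centre of the star.

(ii) Let $(a,b)\in\Omega_r$ with $a\ne b$, and let $\eps>0$. As $X$ has no isolated points, it carries a fully supported atomless probability measure $m$. Let $m_a,m_b$ be its normalised restrictions to the open $\eps$-balls $B_a,B_b$ around $a,b$, and put
\[
\nu=\tfrac15m+\tfrac45m_a,\qquad \mu=\tfrac15m+\tfrac25m_a+\tfrac25m_b.
\]
Then $\delta(\mu,\nu)\le r+2\eps$. For large $n$, both $h_n^{-1}(B_a)$ and $h_n^{-1}(B_b)$ have $\nu$-measure greater than $\frac15$, so both meet $B_a$. The graph of such an $h_n$ is eventually a continuum in $\Omega_{k(r+2\eps)+\eps}$, and it meets $B_a\times B_a$ and $B_a\times B_b$. A Hausdorff limit of these graphs as $\eps\to0$ is a continuum in $\Omega_{kr}$ containing $(a,a)$ and $(a,b)$.
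\end{proof}

Thus spaces that admit approximate continuous transport in the sense of \cite[Definition 2.1]{JSV} have connected tubes, and $\cm_X(r)\le k_Xr$ for the transport constant of \cite{J1}. We will also use couplings that do not commute.

\begin{definition}\label{matricial}
For $F\subseteq C(X)$ and $\mu,\nu\in\prob(X)$, let $\varrho_F(\mu,\nu)$ be the infimum of those $r$ for which $(\mu,\nu)$ is a limit of pairs $(\tr\circ\sigma,\tr\circ\sigma')$, where $\sigma,\sigma'\colon C(X)\to M_k$ are unital $^*$-homomorphisms ($k$ may vary) with $\|\sigma(f)-\sigma'(f)\|\le r$ for all $f\in F$. If $X\subseteq\cc$, write $\varrho=\varrho_{\{\id\}}$.
\end{definition}

So $\varrho(\mu,\nu)$ is the least asymptotic distance between normal matrices with spectra in $X$ whose eigenvalue distributions tend to $\mu$ and $\nu$. Approximating a coupling on $\Omega_r$ by averages of point masses and using diagonal matrices gives
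\begin{equation}\label{diagonal}
\varrho_F\le\delta\quad\text{whenever $F$ consists of $1$-Lipschitz functions.}
\end{equation}

On the circle we need to keep track of the mean rotation of a coupling. We use the familiar parametrisation of monotone couplings by a shift; see \cite{DSS}. For $\mu\in\prob(\TT)$, let $F_\mu\colon\rr\to\rr$ be the right-continuous distribution function of the $2\pi$-periodic lift of $\mu$, normalised by $\int_0^{2\pi}F_\mu=0$. Thus $F_\mu(t+2\pi)=F_\mu(t)+1$. For $s\in\rr$, put
\begin{equation}\label{shift}
\Lambda_s(\mu,\nu)=\inf\{r\ge0\mid F_\mu(t-r)\le F_\nu(t)-s\le F_\mu(t+r)\text{ for all }t\in\rr\}.
\end{equation}

\begin{lemma}\label{circle}
If $\Lambda_s(\mu,\nu)<r$, then there is a probability measure on $\TT\times[-r,r]$, with coordinates $(z,t)$, under which $z$ has law $\mu$, $e^{it}z$ has law $\nu$, and $t$ has mean $2\pi s$. In particular, $\Lambda_s(\mu,\nu)\ge2\pi|s|$.
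\end{lemma}

\begin{proof}
Define $Q_\mu$ by the rule $Q_\mu(y)\le t\iff y\le F_\mu(t)$. Then $e^{iQ_\mu}$ carries Lebesgue measure on any unit interval to $\mu$. By \eqref{shift}, the function $R(y)=Q_\nu(y+s)-Q_\mu(y)$ satisfies $|R|\le r$. Push Lebesgue measure on $[0,1]$ forward by $(e^{iQ_\mu},R)$. To compute the mean of $R$, note that $1_{\{y\le F_\mu(t)\}}-1_{\{y\le F_\nu(t)-s\}}$ is invariant under translation of $(t,y)$ by $(2\pi,1)$. Integrating it over the two fundamental domains $\rr\times[0,1)$ and $[0,2\pi)\times\rr$ gives
\[
\int_0^1R=\int_0^{2\pi}(F_\mu-F_\nu+s)=2\pi s.\qedhere
\]
\end{proof}

The next lemma lets us solve transport problems at finitely many traces and interpolate between them.

\begin{lemma}\label{simplex}
Let $T$ be a metrisable Choquet simplex, $G\subseteq\aff(T)$ a finite set and $\eps>0$. There are $\tau_1,\dots,\tau_m\in T$ and strictly positive $g_1,\dots,g_m\in\aff(T)$ with sum $1$ such that $\|f-\sum_lf(\tau_l)g_l\|<\eps$ for all $f\in G$.
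\end{lemma}

\begin{proof}
By \cite[Theorem 5.2]{LL}, $T$ is an inverse limit of finite-dimensional simplices with surjective affine connecting maps. At a late enough stage, let the $g_l$ be the barycentric coordinates and let the $\tau_l$ be preimages of the vertices. The map $f\mapsto\sum_lf(\tau_l)g_l$ is contractive and fixes the affine functions that come from this stage. A small perturbation makes the $g_l$ strictly positive.
\end{proof}

\section{Separating unitary orbits}\label{lower}

In this section $A$ is a unital $\cs$-algebra whose tracial state space $T(A)$ is nonempty. Traces are extended to $A\otimes\mathcal K$ without normalisation. We write $\hat a(\tau)=\tau(a)$ and $d_\tau(a)=\lim_n\tau(a^{1/n})$, and $\rho\colon K_0(A)\to\aff(T(A))$ for the pairing. For simple $A$, \emph{strict comparison} means that $a\precsim b$ whenever $a,b\in(A\otimes\mathcal K)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$.

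\begin{definition}
Let $\varphi,\psi\colon C(X)\to A$ be unital embeddings, let $\mu_{\tau,\varphi}$ be the measure representing $\tau\circ\varphi$, and let $\lip(X)$ be the set of real $1$-Lipschitz functions. Put
\begin{align*}
d_U(\varphi,\psi)&=\inf_{u\in\mathcal U(A)}\ \sup_{f\in\lip(X)}\|u\varphi(f)u^*-\psi(f)\|,\\
\delta(\varphi,\psi)&=\sup_{\tau\in T(A)}\delta(\mu_{\tau,\varphi},\mu_{\tau,\psi}),\\
d_W(\varphi,\psi)&=\inf\{r>0\mid\varphi(f_U)\precsim\psi(f_{U_r}),\ \psi(f_U)\precsim\varphi(f_{U_r})\text{ for all open }U\},
\end{align*}
where $f_U\ge0$ is any continuous function that is nonzero exactly on $U$. For normal $x,y\in A$, put $d_U(x,y)=\inf_u\|uxu^*-y\|$, and define $\mu_{\tau,x}$ and $\delta(x,y)$ by functional calculus.
\end{definition}

Since $\lip(X)$ is compact modulo constants, these agree with the distances of \cite[Definition 3.1]{JSV}. The following is essentially known (see \cite[\S3]{JSV} and \cite{J1}).

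\begin{proposition}\label{lowerbound}
We always have $\delta(\varphi,\psi)\le d_U(\varphi,\psi)$. If $A$ is simple with strict comparison, then $d_W(\varphi,\psi)=\delta(\varphi,\psi)$.
\end{proposition}

\begin{proof}
Let $r>d_U(\varphi,\psi)$, let $U\ne\emptyset$ be open and put $f=d(\cdot,U)$. After conjugating $\varphi$, we have $\|\varphi(f)-\psi(f)\|<r$. In $\pi_\tau(A)''$, the spectral projections $p=1_{\{0\}}(\varphi(f))$ and $q=1_{[r,\infty)}(\psi(f))$ then satisfy $p\wedge q=0$. Hence $\mu_{\tau,\varphi}(U)\le\tau(p)\le\tau(1-q)=\mu_{\tau,\psi}(U_r)$, and symmetrically.

Applying $d_\tau$ shows that $\delta\le d_W$. Conversely, let $r'>r>\delta(\varphi,\psi)$. If $U=\emptyset$ or $U_{r'}=X$, then $\varphi(f_U)\precsim\psi(f_{U_{r'}})$ trivially. Otherwise the open set $\{r<d(\cdot,U)<r'\}$ is nonempty, as $X$ is connected. So $\mu_{\tau,\varphi}(U)\le\mu_{\tau,\psi}(U_r)<\mu_{\tau,\psi}(U_{r'})$ for all $\tau$, and strict comparison applies.
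\end{proof}

The corresponding lower bound for normal elements is false.

\begin{example}\label{krause}
We use Krause's version of Holbrook's example \cite{Holbrook}; see \cite[\S VI.3]{Bhatia}. Let
\[
a=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag\Big(1,\frac{4+5\sqrt3\,i}{13},\frac{-1+2\sqrt3\,i}{13}\Big),
\]
let $w=1-2\xi\xi^*$ with $\xi=8^{-1/2}(\sqrt5,\sqrt2,1)^T$, and let $b=-waw$. The eigenvalues of $13(a-b)^*(a-b)$ are $27,27,4$, whereas $13|\lambda_j+\lambda_k|^2\ge28$ for $j,k\in\{1,2\}$.

Let $z$ be a normal element of a UHF algebra $B$ whose spectrum is the closed unit disc. In $M_7(B)$, the elements $x=\diag(a,a,z)$ and $y=\diag(b,b,z)$ both have the disc as spectrum. Their spectral measures give mass at least $\frac47$ to $\{\lambda_1,\lambda_2\}$ and $\{-\lambda_1,-\lambda_2\}$ respectively, so every coupling charges the product of these sets. Therefore
\[
d_U(x,y)\le\sqrt{27/13}<\sqrt{28/13}\le\delta(x,y).
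\]
This contradicts \cite[Theorem 4.10 and Corollary 4.12]{JSV} as stated. The difficulty lies in \cite[Lemma 3.3(ii)]{JSV}: commuting normal elements satisfy $\delta(x,y)\le\|x-y\|$, but their unitary conjugates need not commute. By Proposition~\ref{lowerbound}, formula \eqref{weyl} is unaffected.
\end{example}

Recall that a trace is \emph{MF} if it is the pullback of the limit trace under a unital $^*$-homomorphism into a norm ultraproduct $\prod_\omega M_{k_n}$. All traces on a simple, separable, unital, nuclear $\cs$-algebra satisfying the UCT are MF \cite{TWW}.

\begin{proposition}\label{normallower}
If $x,y\in A$ are normal with spectrum $X$ and $\tau\in T(A)$ is MF, then $\varrho(\mu_{\tau,x},\mu_{\tau,y})\le d_U(x,y)$.
\end{proposition}

\begin{proof}
It is enough to bound the left side by $\|x-y\|$. By Lin's theorem that almost normal matrices are uniformly near normal ones \cite{Lin}, the images of $x,y$ in $\prod_\omega M_{k_n}$ lift to sequences of normal matrices. The function $d(\cdot,X)$ vanishes at $x$ and $y$, so the eigenvalues can be moved into $X$ at a cost that tends to $0$ along $\omega$. The resulting matrices witness the inequality.
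\end{proof}

For $w\in\mathcal U(A)$, let $\Det(w)\subseteq\aff(T(A))$ be the set of all functions $\frac1{2\pi}\sum_j\hat h_j$, where $w\oplus1=e^{ih_1}\cdots e^{ih_m}$ with the $h_j$ self-adjoint in some $M_k(A)$. This set is empty if $[w]\ne0$ in $K_1(A)$, and otherwise is a coset of $\rho(K_0(A))$ depending additively on $w$ \cite{dlHS}. For a commutator it contains $0$, because $sus^*u^*\oplus1$ is the commutator of $u\oplus1$ with the product of exponentials $s\oplus s^*$. Hence
\begin{equation}\label{ell}
\ell(u,v)=\inf_{g\in\Det(vu^*)}\ \sup_{\tau\in T(A)}\Lambda_{g(\tau)}(\mu_{\tau,u},\mu_{\tau,v})\in[0,\infty]
\end{equation}
depends only on the orbits of the unitaries $u$ and $v$.

\begin{proposition}\label{unitarylower}
For all $u,v\in\mathcal U(A)$, we have
\[
d_U(u,v)\ge2\sin\big(\tfrac12\min\{\ell(u,v),\pi\}\big).
\]
\end{proposition}

\begin{proof}
We use a spectral shift argument. Fix $\tau$ and write $F_u$ for $F_{\mu_{\tau,u}}$. Let $k\in A$ be self-adjoint, put $u_t=e^{itk}u$, and define a measure on $\TT$ by $\xi(f)=\int_0^1\tau(kf(u_t))\,dt$. If $f$ is a trigonometric polynomial with angular derivative $f'$, then $\frac d{dt}\tau(f(u_t))=\tau(kf'(u_t))$. Integrating this, and then integrating by parts,
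\[
\xi(f')=\tau(f(u_1))-\tau(f(u))=\int_0^{2\pi}f'\cdot(F_u-F_{u_1}).
\]
As $\xi(1)=\tau(k)$, it follows that $\xi$ has density $F_u-F_{u_1}+\tau(k)/2\pi$. By right-continuity, this function is everywhere nonnegative if $k\ge0$, and everywhere nonpositive if $k\le0$.

Now suppose that $\|u-v\|=2\sin(r/2)$ with $0\le r<\pi$. Then $v=e^{ih}u$ with $\|h\|=r$, and $g=\hat h/2\pi$ lies in $\Det(vu^*)$. Take $k=h\pm r$, and note that $F_{e^{\pm ir}v}(t)=F_v(t\mp r)\pm r/2\pi$. We get
\[
F_v(t-r)-g(\tau)\le F_u(t)\le F_v(t+r)-g(\tau)
\]
for all $t$ and $\tau$, so $\ell(u,v)\le r$. Apply this to all conjugates of $u$.
\end{proof}

\section{The uniqueness machine}\label{machine}

From now on $A$ is well-behaved, and hence so are its matrix algebras and nonzero corners. Write $\her(b)$ for the hereditary subalgebra generated by $b$. We use three consequences of stable rank one.
\begin{enumerate}[label=(S\arabic*)]
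\item\label{S1} Every strictly positive $g\in\aff(T(A))$ has the form $\tau\mapsto d_\tau(c)$ for some $c\in(A\otimes\mathcal K)_+$ \cite[Theorem 8.11]{Thiel}.
\item\label{S2} If $a\precsim b$, then $a=x^*x$ for some $x$ with $xx^*\in\her(b)$ \cite[Theorem 3]{CEI}.
\item\label{S3} If $a\precsim b$ in a hereditary subalgebra $B$ and $\eps>0$, then there is a unitary $u\in\tilde B$ with $u(a-\eps)_+u^*\in\her(b)$ \cite[Proposition 2.4]{R92}.
\end{enumerate}
The first part of the next lemma is a form of tracial approximate oscillation zero \cite{FL}; for the second, compare \cite[Theorem 7.2]{R04}.

\begin{lemma}\label{support}
\begin{enumerate}
\item For $a\in A_+$ and $\eps>0$, there is a positive contraction $c\in\her(a)$ with $\|ca-a\|<\eps$ and $\sup_\tau\tau(c-c^2)<\eps$.
\item $A$ has real rank zero if and only if $\rho(K_0(A))$ is dense in $\aff(T(A))$.
\end{enumerate}
\end{lemma}

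\begin{proof}
(i) Let $\eta=\eps/3$. If the spectrum of $a$ misses a point of $(0,\eta)$, a spectral projection will do. Otherwise, with $f(t)=\min\{1,t/\eta\}$,
\begin{equation}\label{gap}
d_\tau((a-\eta)_+)<\tau(f(a)^2)<\tau(f(a))<d_\tau(a)\qquad(\tau\in T(A)).
\end{equation}
By \ref{S1}, strict comparison and \ref{S2}, there is a positive contraction $b\in\her(a)$ with $d_\tau(b)=\tau(f(a))$ for all $\tau$. Then $(a-\eta)_+\precsim b$, so by \ref{S3} we may assume that $(a-2\eta)_+\in\her(b)$. By Dini's theorem $\tau(b^{1/k})\to d_\tau(b)$ uniformly, so $c=b^{1/k}$ works for large $k$.

(ii) By strict comparison, any class in $K_0(A)$ that is strictly positive on traces is the class of a projection. If $\rho(K_0(A))$ is dense, we can therefore take $b$ above to be a projection whose trace lies between the middle terms of \eqref{gap}. Hereditary subalgebras then have approximate units of projections, which characterises real rank zero \cite{BP}. Conversely, assume real rank zero and take $g$ and $c$ as in \ref{S1}. The traces of an increasing approximate unit of projections for $\her(c)$ converge to $g$, uniformly by Dini's theorem.
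\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $A_\omega$ be the norm ultrapower, and let $T_\omega$ be the set of its \emph{limit traces} $(a_n)\mapsto\lim_\omega\tau_n(a_n)$, where $\tau_n\in T(A)$. Put
\[
\|a\|_2=\sup_{\tau\in T_\omega}\tau(a^*a)^{1/2},\qquad J=\{a\in A_\omega\mid\|a\|_2=0\},\qquad M=A_\omega/J.
\]
For $a$ in $A_\omega$ or $M$, we regard $\hat a$ as a function on $T_\omega$. Elements of $\aff(T(A))$ also define functions on $T_\omega$, by restriction of traces to $A$. Two maps into $A_\omega$ or $M$ \emph{agree on traces} if their compositions with each limit trace coincide.

We make repeated use of Kirchberg's \emph{$\eps$-test} \cite[Lemma 3.1]{KR}. It concerns sequences $(z_n)$ in arbitrary sets, and countably many conditions $\lim_\omega t_n^k(z_n)=0$ with $t_n^k\ge0$. If every finite set of these conditions can be met to within any tolerance, then some sequence meets all of them exactly. Applied to quasicentral approximate units, it gives the following (see \cite[\S4]{KR}).
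\begin{enumerate}[label=($\sigma$)]
\item\label{sigma} For separable sets $S\subseteq J$ and $S'\subseteq A_\omega$, there is a positive contraction $e\in J$ that commutes with $S'$ and satisfies $es=se=s$ for all $s\in S$.
\end{enumerate}

\begin{lemma}\label{projections}
Let $p,q\in M$ be projections.
\begin{enumerate}
\item If $a,b\in M_+$ are orthogonal, there is a projection $s\in M$ with $sa=a$ and $sb=0$.
\item There is a projection $q'\le q$ with $q'p=0$ and $\hat q'\ge\hat q-\hat p$.
\item If $a\in M$ is self-adjoint and $0\le\hat a\le\hat p$, then $\hat a=\hat p'$ for some projection $p'\le p$.
\item If $\hat p=\hat q$, then $p$ and $q$ are Murray--von Neumann equivalent.
\item Unitaries in $M$ lift to unitaries in $A_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{support}, if $(a_n)$ is a positive lift of $a\in M_+$, then there are positive contractions $c_n\in\her(a_n)$ representing a projection $s$ with $sa=a$. Orthogonal lifts of $a$ and $b$ now give (i).

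For (ii)--(iv) we may assume that $p,q\ne0$. Lift $p$ to positive contractions $p_n'$, and put $p_n=(2p_n'-1)_+$, which we may take to be nonzero. Both $(p_n)$ and $(\min\{2p_n',1\})$ lift $p$, and the second sequence acts as a unit on the first. So $\lim_\omega\sup_\tau(d_\tau(p_n)-\tau(p_n))=0$, and bounded sequences in the algebras $\her(p_n)$ represent elements of $pMp$. Choose $(q_n)$ in the same way.

(ii) Take $s$ as in the first paragraph for $a_n=q_np_nq_n$. Then $s\le q$, and $\hat s\le\hat p$ because $\tau(c_n)\le d_\tau(p_n)$. The projection $q'=q-s$ satisfies $q'pq'=q'(qpq)q'=0$.

(iii), (iv) Suppose that $0\le\hat a\le\hat p,\hat q$, and let $(a_n)$ be a self-adjoint lift of $a$. There are $\eps_n>0$, tending to $0$ along $\omega$, with $-\eps_n<\hat a_n<\hat p_n+\eps_n,\hat q_n+\eps_n$. Since $T(A)$ is a Choquet simplex, Riesz interpolation gives $g_n\in\aff(T(A))$ with
\[
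0,\ \hat a_n-\eps_n\ <\ g_n\ <\ \hat p_n,\ \hat q_n,\ \hat a_n+\eps_n.
\]
By \ref{S1}, strict comparison and \ref{S2}, there is a positive contraction $b_n\in\her(p_n)$ with $d_\tau(b_n)=g_n(\tau)$. Passing to a root, we may assume that $\hat b_n>g_n-\eps_n$. Write $b_n=v_n^*v_n$ with $v_nv_n^*\in\her(q_n)$. The sequence $(b_n)$ represents a projection, because $b_n-b_n^2$ has trace at most $d_\tau(b_n)-\tau(b_n)<\eps_n$. So $(v_n)$ represents a partial isometry $v$ with $v^*v\le p$, $vv^*\le q$ and $\widehat{v^*v}=\hat a$. Taking $q=p$ gives (iii). Taking $a=p$ gives (iv), as a positive element of $M$ that vanishes on $T_\omega$ is zero.

(v) Lift to a sequence of invertible elements and take their unitary parts.
\end{proof}

Our replacement for central partitions of unity on the trace space is a greedy covering argument of Vitali type.

\begin{proposition}\label{findim}
Let $Y$ be a compact metric space. Every unital $^*$-homomorphism $\alpha\colon C(Y)\to M$ is a pointwise norm limit of unital $^*$-homomorphisms with finite-dimensional range.
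\end{proposition}

\begin{proof}
Fix a continuous map $f=(f_1,\dots,f_D)\colon Y\to\rr^D$ and $\eps>0$. Put $h_i=\alpha(f_i)$ and $h=(h_1,\dots,h_D)$. Give $\rr^D$ the maximum norm, choose an $\eps/2$-net $f(y_1),\dots,f(y_m)$ in $f(Y)$, and put $w_k(\xi)=(|\xi-f(y_k)|-\eps)_+$. Call a family of orthogonal projections $p_1,\dots,p_m\in M$ \emph{admissible} if each $p_k$ commutes with $h$ and $p_kw_k(h)=0$. It suffices to find an admissible family with sum $1$, for then $\|h_i-\sum_kf_i(y_k)p_k\|\le\eps$.

\begin{claim}
Under any projection $e$ that commutes with $h$, there is an admissible family with $\sum_k\hat p_k\ge3^{-D}\hat e$.
\end{claim}

To see this, let $0<\eta<\eps/3$. For $\nu\in\zz^D$, let $K_\nu$ be the closed cube of side $\eta$ and $U_\nu$ the open cube of side $3\eta/2$, both centred at $\eta\nu$. We use only the finitely many $\nu$ for which $K_\nu$ meets $f(Y)$. Choose continuous $a_\nu,b_\nu\colon\rr^D\to[0,1]$ with $a_\nu b_\nu=0$, $a_\nu=1$ on $K_\nu$ and $b_\nu=1$ off $U_\nu$. Lemma~\ref{projections}(i), applied to $ea_\nu(h)$ and $1-e+b_\nu(h)$, gives a projection $q_\nu$ with
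\[
ea_\nu(h)\le q_\nu\le e,\qquad q_\nu=q_\nu(1-b_\nu(h)).
\]
So $\sum_\nu\hat q_\nu\ge\hat e$, and $q_\nu q_{\nu'}=0$ unless $|\nu-\nu'|\le1$.

Run through the indices in some order. At step $\nu$, apply Lemma~\ref{projections}(ii) to $q_\nu$ and the sum of the previously chosen $r_{\nu'}$ with $|\nu-\nu'|\le1$, and call the resulting projection $r_\nu\le q_\nu$. The $r_\nu$ are mutually orthogonal, and $\hat q_\nu\le\sum_{|\nu-\nu'|\le1}\hat r_{\nu'}$. Summing over $\nu$ gives $\hat e\le3^D\sum_\nu\hat r_\nu$.

Partition the indices into sets $S_1,\dots,S_m$ such that $w_k$ vanishes on $U_\nu$ for $\nu\in S_k$, and put $p_k=\sum_{\nu\in S_k}r_\nu$. Then $p_kw_k(h)=0$. Moreover, $[h_i,p_k]=x-x^*$ for $x=\sum_{\nu\in S_k}(h_i-\eta\nu_i)r_\nu$. Since $\|(h_i-\eta\nu_i)r_\nu\|\le\eta$,
\[
\tau(xx^*)=\sum_{\nu\in S_k}\tau\big(r_\nu(h_i-\eta\nu_i)^2r_\nu\big)\le\eta^2\qquad(\tau\in T_\omega).
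\]
So $\|[h_i,p_k]\|_2\le2\eta$. As $m$ does not depend on $\eta$, the claim follows from the $\eps$-test.

Apply the claim to $e=1$, then to the complement of the family obtained, and so on. Adding the first $j$ families gives an admissible family with $1-\sum_k\hat p_k\le(1-3^{-D})^j$. A further application of the $\eps$-test finishes the proof.
\end{proof}

\begin{corollary}\label{tracial}
\begin{enumerate}
\item $K_1(M)=0$, the limit traces separate the elements of $K_0(M)$, and $K_*(M;\zz/n)=0$ for all $n\ge2$.
\item If unital $^*$-homomorphisms $\alpha,\beta\colon C(X)\to A_\omega$ agree on traces, then some unitary conjugate of $\alpha$ equals $\beta$ modulo $J$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We apply the preceding results to the algebras $M_k(A)$. By Proposition~\ref{findim}, unitaries over $M$ are limits of unitaries with finite spectrum, so $K_1(M)=0$. By Lemma~\ref{projections}(iii) and (iv), $K_0(M)$ is divisible and is separated by $T_\omega$, so it is uniquely divisible. The Bockstein sequence gives the last assertion.

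(ii) By Lemma~\ref{projections}(v) we may work in $M$. Given a finite set $F\subseteq C(X)$ and $\eps>0$, choose a partition of unity $(g_k)$ and points $x_k$ with $|f-f(x_k)|\le\eps$ on the support of $g_k$, for $f\in F$. There are projections $p_k$ with sum $1$ such that
\[
\hat p_k=\widehat{\alpha(g_k)},\qquad\Big\|\alpha(f)-\sum_kf(x_k)p_k\Big\|_2\le\eps\quad(f\in F).
\]
Indeed, if $\alpha(f)=\sum_jf(z_j)r_j$ has finite-dimensional range, split each $r_j$ into projections $r_{jk}$ with $\hat r_{jk}=g_k(z_j)\hat r_j$ and put $p_k=\sum_jr_{jk}$. The general case follows from Proposition~\ref{findim} and the $\eps$-test. By Lemma~\ref{projections}(iv), a unitary $u$ conjugates the $p_k$ to the corresponding projections for $\beta$. Then $\|u\alpha(f)u^*-\beta(f)\|_2\le2\eps$ for $f\in F$, and the $\eps$-test applies.
\end{proof}

\begin{definition}
Unital $^*$-homomorphisms $\theta_1,\theta_2\colon C(X)\to A_\omega$ are \emph{linked} if for every nonempty open $U\subseteq X$ there is $b\in(A_\omega)_+$ with $\inf\hat b>0$ such that $\theta_1(f)b=\theta_2(f)b=0$ whenever $f$ vanishes on $U$. A single map $\theta$ is \emph{full} if $\inf\widehat{\theta(f)}>0$ for every nonzero $f\ge0$.
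\end{definition}

A full map is linked to itself, and unital embeddings into $A\subseteq A_\omega$ are full. The following absorption lemma, in the style of Voiculescu's theorem, will be used both for uniqueness and for existence.

\begin{lemma}\label{absorb}
Let $\alpha,\theta_1,\theta_2\colon C(X)\to A_\omega$ be unital $^*$-homomorphisms with $\theta_1,\theta_2$ linked, and let $S\subseteq J$ be separable. Then there is a contraction $v\in J$ such that
\[
v\alpha(f)=\theta_1(f)v=\theta_2(f)v,\qquad v^*vs=s,\qquad sv=0
\]
for all $f\in C(X)$ and $s\in S$.
\end{lemma}

\begin{proof}
Take $e$ as in \ref{sigma}, a unit for $S$ that commutes with the images of the three maps.

We first observe that if $b\ge0$ and $\inf\hat b>0$, then $\overline{bA_\omega}$ contains a contraction $y$ with $y^*ye=e$. Indeed, cutting down a lift of $e$ by $(\sup_\tau\tau(e_n))^{1/2}+1/n$, we obtain a lift $(e_n)$ with $\lim_\omega\sup_\tau d_\tau(e_n)=0$. Fix $0<\eta<\inf\hat b$. For $\omega$-most $n$, strict comparison and \ref{S2} give $e_n=x_n^*x_n$ with $x_nx_n^*\in\her((b_n-\eta)_+)$. Let $y$ be represented by $x_n(e_n+1/n)^{-1/2}$.

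Given a finite set $F\subseteq C(X)$ and $\eps>0$, choose a partition of unity $(g_j)$, distinct points $x_j$ and open neighbourhoods $U_j$ of $x_j$ with disjoint closures, such that $|f-f(x_j)|\le\eps$ on $U_j$ and on the support of $g_j$, for $f\in F$. Let $b_j$ witness the linking for $U_j$. Then so does $b_j'=(1-e)b_j(1-e)$. If $f=f'$ on $U_j$, then $\theta_i(f)b_j'=\theta_i(f')b_j'$; in particular, the $b_j'$ are mutually orthogonal. Choose contractions $y_j\in\overline{b_j'A_\omega}$ with $y_j^*y_je=e$, and put
\[
v=\sum_jy_j\,\alpha(g_j^{1/2})\,e.
\]
Then $v^*v=e^2$ and $Sv=0$. For $f\in F$, Tietze's theorem gives $f'$ with $\|f'\|\le\eps$ and $f'=f-f(x_j)$ on each $U_j$. We have
\[
\theta_i(f)v-v\alpha(f)=\theta_i(f')v+\sum_jy_j\,\alpha\big((f(x_j)-f)g_j^{1/2}\big)e.
\]
The last sum, say $z$, satisfies $z^*z=\alpha\big(\sum_j|f(x_j)-f|^2g_j\big)e^2\le\eps^2$. So the left side has norm at most $2\eps$. Now apply the $\eps$-test, retaining the relations $v^*v=e^2$ and $Sv=0$.
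\end{proof}

We write $\uK$ for total $K$-theory, which consists of the groups $K_*$ and $K_*(\,\cdot\,;\zz/n)$. For maps from $C(X)$, agreement on $\uK$ is the same as agreement in $KL$ \cite{DL}. If $K^*(X)$ is torsion free, it is the same as agreement on $K_*$.

\begin{theorem}\label{uniqueness}
Let $\alpha,\beta\colon C(X)\to A_\omega$ be full unital $^*$-homomorphisms that agree on traces and on $\uK$. Suppose that
\begin{enumerate}
\item $A$ has real rank zero, or
\item $K^1(X)$ is a torsion group, or
\item $X=\TT$ and some element of $\Det(\alpha(\id)\beta(\id)^*)$ vanishes on $T_\omega$.
\end{enumerate}
Then $\alpha$ and $\beta$ are unitarily equivalent.
\end{theorem}

\begin{proof}
The hypotheses are invariant under conjugation, so by Corollary~\ref{tracial} we may assume that $\alpha=\beta$ modulo $J$. By fullness, $E=\alpha(C(X))+J$ is an extension
\[
0\longrightarrow J\longrightarrow E\overset{\pi}{\longrightarrow}C(X)\longrightarrow0
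\]
that is split by both $\alpha$ and $\beta$.

We first show that $\alpha$ and $\beta$ induce the same map into $\uK(E)$. The difference of the induced maps is a homomorphism $\gamma\colon\uK(C(X))\to\uK(J)$ that commutes with the Bockstein maps and vanishes when composed with $\iota\colon\uK(J)\to\uK(A_\omega)$. By Corollary~\ref{tracial}(i), $\iota$ is injective on $K_0$ and on each $K_*(\,\cdot\,;\zz/n)$. So only $K_1$ needs attention.

In case (i), projections over $M$ lift to $A_\omega$ \cite{BP}, so $\iota$ is injective on $K_1$ too. In case (ii), every element of $K_1(C(X))$ is the Bockstein image of an element of some $K_0(C(X);\zz/n)$. In case (iii), $\gamma([\id])$ is the class of $s=\alpha(\id)\beta(\id)^*\in1+J$. Write $s\oplus1=\prod_je^{ih_j}$ with $\sum_j\hat h_j=0$. The path $t\mapsto\prod_je^{ith_j}$ becomes a loop over $M$, and $[s]$ is the boundary of its Bott class in $K_0(M)$. This class has trace $\frac1{2\pi}\sum_j\hat h_j=0$ \cite{dlHS}, so it is zero. Thus $\gamma=0$ in all cases.

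Fix a finite set $F\subseteq C(X)$ and $\eps>0$. Dadarlat's stable uniqueness theorem \cite[Theorem A]{Dad} says that unital maps from $C(X)$ with the same $KL$-class are approximately unitarily equivalent after adding point evaluations. Applied in a large enough separable subalgebra of $E$, it gives $x_1,\dots,x_k\in X$ and a unitary $w\in M_{k+1}(E)$ with $\|w\Phi(f)-\Psi(f)w\|<\eps$ for $f\in F$, where
\begin{align*}
\Phi(f)&=\diag(\alpha(f),f(x_1),\dots,f(x_k)),\\
\Psi(f)&=\diag(\beta(f),f(x_1),\dots,f(x_k)).
\end{align*}
The unitary $w_0=(\alpha\circ\pi)(w)$ commutes with $\Phi(F)$ to within $\eps$. Replacing $w$ by $ww_0^*$, we get $w-1\in M_{k+1}(J)$, at the price of doubling $\eps$.

It remains to remove the point evaluations. By \ref{sigma}, choose $e\in J$ that commutes with the images of $\alpha$ and $\beta$ and is a unit for $(\alpha-\beta)(C(X))$ and for the entries of $w-1$. Applying Lemma~\ref{absorb} to the linked pair $(\alpha,\alpha)$ and each point evaluation in turn, we find $v_1,\dots,v_k\in J$ with
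\[
\alpha(f)v_j=f(x_j)v_j,\qquad v_j^*v_je=e,\qquad ev_j=0,\qquad v_i^*v_j=0\quad(i<j).
\]
As $ev_j=0$, we also have $\beta(f)v_j=f(x_j)v_j$. The row $V=(e,v_1,\dots,v_k)$ therefore satisfies
\[
V\Phi(f)=\alpha(f)V,\quad V\Psi(f)=\beta(f)V,\quad V(\Phi(f)-\Psi(f))V^*=\alpha(f)-\beta(f),
\]
and $V^*V$ is a unit for $w-1$. Hence $u=1+V(w-1)V^*$ is a unitary, and
\[
u\alpha(f)-\beta(f)u=V\big(w\Phi(f)-\Psi(f)w\big)V^*.
\]
This has norm at most $2\eps$ for $f\in F$, and the $\eps$-test completes the proof.
\end{proof}

\section{Conjugating optimally}\label{mainsec}

We begin with a supply of $K$-theoretically trivial maps. A \emph{chain} in a continuum $Y$ is a tuple $\mathbf y=(y_0,\dots,y_N)$ with $N\ge1$, and its \emph{mesh} is $\max_jd(y_j,y_{j+1})$. By connectedness, there are chains of arbitrarily small mesh through any finite set. For $f\in C(Y)$, let $f_{\mathbf y}\in C([0,N])$ interpolate linearly between the values $f_{\mathbf y}(j)=f(y_j)$.

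\begin{definition}
A \emph{chain map} is a map $\theta\colon C(Y)\to A_\omega$ of the form $\theta(f)=(f_{\mathbf y_n}(a_n))_n$, where the $\mathbf y_n$ are chains whose meshes tend to $0$ along $\omega$, and $a_n\in A$ is self-adjoint with spectrum in the corresponding interval $[0,N_n]$.
\end{definition}

Chain maps are unital $^*$-homomorphisms, by uniform continuity, and their unitary conjugates are chain maps. The $\eps$-test can be applied to the data $(\mathbf y_n,a_n)$, and then produces a chain map.

\begin{lemma}\label{chains}
Let $Y$ be a continuum.
\begin{enumerate}
\item For every continuous affine map $\tau\mapsto\pi_\tau$ from $T(A)$ to $\prob(Y)$, there is a chain map $\theta$ with $\tau(\theta(f))=\int f\,d\pi_{\tau|_A}$ for all $\tau\in T_\omega$.
\item If $A$ has real rank zero or $K^1(Y)$ is a torsion group, then all chain maps $C(Y)\to A_\omega$ agree on $\uK$.
\end{enumerate}
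\end{lemma}

\begin{proof}
(i) By the $\eps$-test it is enough to do this approximately. By Lemma~\ref{simplex}, we may then assume that $\pi_\tau=\sum_{j=0}^Ng_j(\tau)\delta_{y_j}$, with $g_j\in\aff(T(A))_+$ and $\mathbf y$ a chain of arbitrarily small mesh. Lemma~\ref{projections}(iii) gives projections $p_j\in M$ with sum $1$ and $\hat p_j=g_j$. Lift $\sum_jjp_j$ to a sequence $(a_n)$ with $0\le a_n\le N$. Then $(f_{\mathbf y}(a_n))$ lifts $\sum_jf(y_j)p_j$.

(ii) After rescaling the intervals, a chain map factors through the commutative algebra $D=C([0,1])_\omega$, which has stable rank one. Projections over $D$ lift to sequences of trivial projections, so $K_0(D)=\zz[1]$. The map $(h_n)\mapsto[(e^{ih_n})]$ takes the vector space of all sequences in $C([0,1],\rr)$ onto $K_1(D)$. Its kernel is the subspace of sequences whose oscillation is bounded along $\omega$. So $K_1(D)$ is uniquely divisible.

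It follows that $\cc\to D$ induces isomorphisms on $K_0$ and $K_*(\,\cdot\,;\zz/n)$, with inverses induced by any character of $D$. On these groups a chain map thus agrees with a point evaluation, and the point is immaterial because $Y$ is connected. On $K_1$ a chain map is zero. This is clear if $K^1(Y)$ is a torsion group. If $A$ has real rank zero, then each unitary $e^{ih_n(a_n)}$ is a limit of unitaries with finite spectrum, so the sequence represents an exponential in $A_\omega$.
\end{proof}

The next proposition shows that the $K$-theory of the embeddings can be put back at no cost in distance.

\begin{proposition}\label{transfer}
Suppose that $A$ has real rank zero or $K^1(X)$ is a torsion group. Let $\varphi_1,\varphi_2\colon C(X)\to A$ be unital embeddings that agree on $\uK$, let $F\subseteq C(X)$ and let $r\ge0$. Assume that for every finite set $G$ of real contractions in $C(X)$ and every $\eps>0$ there are linked chain maps $\theta_1,\theta_2$ with
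\begin{align}
\|\theta_1(f)-\theta_2(f)\|&\le r&&(f\in F),\label{close}\\
|\tau(\theta_i(g))-\tau(\varphi_i(g))|&\le\eps&&(g\in G,\ \tau\in T_\omega,\ i=1,2).\label{marginals}
\end{align}
Then there is a unitary $u\in A_\omega$ with $\|u\varphi_1(f)u^*-\varphi_2(f)\|\le r$ for all $f\in F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{chains}(i) and Corollary~\ref{tracial}(ii), there is a chain map $\alpha$ such that $\Gamma=\varphi_1-\alpha$ takes values in $J$. For each pair $\theta_1,\theta_2$ in the hypothesis, Lemma~\ref{absorb} gives a contraction $v$ with
\begin{equation}\label{intertwine}
v\alpha(f)=\theta_1(f)v=\theta_2(f)v,\qquad v^*v\Gamma(f)=\Gamma(f)\qquad(f\in C(X)).
\end{equation}
By the $\eps$-test, there are chain maps $\theta_1,\theta_2$ and a contraction $v$ that satisfy \eqref{close} and \eqref{intertwine} and are such that $\theta_i$ agrees with $\varphi_i$ on traces. Put
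\[
\Theta_i(f)=\theta_i(f)+v\Gamma(f)v^*,\qquad
W=\begin{pmatrix}(1-vv^*)^{1/2}&v\\-v^*&(1-v^*v)^{1/2}\end{pmatrix}.
\]
By \eqref{intertwine}, the unitary $W$ commutes with $\theta_i\oplus\alpha$ and conjugates $0\oplus\Gamma$ to $v\Gamma v^*\oplus0$. Adding these relations,
\[
W(\theta_i\oplus\varphi_1)W^*=\Theta_i\oplus\alpha.
\]
So $\Theta_i$ is a unital $^*$-homomorphism, and Lemma~\ref{chains}(ii) gives $\uK(\Theta_i)=\uK(\varphi_1)=\uK(\varphi_i)$. As $\Theta_i=\theta_i$ modulo $J$, it agrees with $\varphi_i$ on traces and is full. By Theorem~\ref{uniqueness}, $\Theta_i$ is unitarily equivalent to $\varphi_i$. Finally, $\Theta_1-\Theta_2=\theta_1-\theta_2$.
\end{proof}

\begin{corollary}\label{rrzero}
Suppose that $A$ has real rank zero, and that the unital embeddings $\varphi_1,\varphi_2\colon C(X)\to A$ agree on $\uK$. If $r>\varrho_F(\mu_{\tau,\varphi_1},\mu_{\tau,\varphi_2})$ for every $\tau\in T(A)$, then the conclusion of Proposition~\ref{transfer} holds.
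\end{corollary}

\begin{proof}
Given $G$ and $\eps\in(0,1)$, take $\tau_l$ and $g_l$ from Lemma~\ref{simplex} for the functions $\widehat{\varphi_i(g)}$, $g\in G$. Choose unital $^*$-homomorphisms $\sigma_{l,1},\sigma_{l,2}\colon C(X)\to M_{k_l}$ that are within $r$ of each other on $F$, with $\tr\circ\sigma_{l,i}$ within $\eps$ of $\tau_l\circ\varphi_i$ on $G$. By Lemma~\ref{support}(ii) there are projections $e_l$ over $A$ with $(1-\eps)g_l<k_l\hat e_l<g_l$. Strict comparison then provides a $^*$-homomorphism $\kappa\colon\bigoplus_lM_{k_l}\to A$ that takes minimal projections of $M_{k_l}$ to projections equivalent to $e_l$. The projection $p=1-\kappa(1)$ satisfies $0<\hat p<\eps$.

By Lemma~\ref{chains}(i) there is a full chain map $\theta_0\colon C(X)\to(pAp)_\omega$. Put
\[
\theta_i=\theta_0+\kappa\circ\bigoplus_l\sigma_{l,i}.
\]
The second summand has the form $f\mapsto\sum_jf(x_j)q_j$. Prolong the $n$th chain of $\theta_0$, in steps of size at most $1/n$, so that it visits each $x_j$ at some time $N_{n,j}$, and replace $a_n$ by $a_n+\sum_jN_{n,j}q_j$. This shows that $\theta_i$ is a chain map. The common summand $\theta_0$ links $\theta_1$ and $\theta_2$. They satisfy \eqref{close}, and \eqref{marginals} with $4\eps$ in place of $\eps$.
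\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be a well-behaved $\cs$-algebra, let $X$ be a compact connected metric space, and let $\varphi,\psi\colon C(X)\to A$ be unital embeddings with $\uK(\varphi)=\uK(\psi)$.
\begin{enumerate}
\item If $A$ has real rank zero, then
\[
d_U(\varphi,\psi)=\delta(\varphi,\psi)=d_W(\varphi,\psi).
\]
\item If $K^1(X)$ is a torsion group, then
\[
d_W(\varphi,\psi)=\delta(\varphi,\psi)\le d_U(\varphi,\psi)\le\cm_X(\delta(\varphi,\psi)).
\]
In particular, the three distances are equal if $X$ also has connected tubes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{lowerbound}, only the upper bounds for $d_U$ remain. Unitaries in $A_\omega$ lift to sequences of unitaries and $\lip(X)$ is compact modulo constants, so the conclusion of Proposition~\ref{transfer} for $F=\lip(X)$ implies that $d_U(\varphi,\psi)\le r$. Thus (i) follows from Corollary~\ref{rrzero} and \eqref{diagonal}.

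For (ii), let $r=\cm_X(\delta(\varphi,\psi))$, and let $Y=C_r\subseteq\Omega_r$ be the continuum of Definition~\ref{tubes}. Given $G$ and $\eps\in(0,1)$, take $\tau_l$ and $g_l$ from Lemma~\ref{simplex} for the functions $\widehat{\varphi(g)},\widehat{\psi(g)}$, $g\in G$. By Strassen's theorem, $\mu_{\tau_l,\varphi}$ and $\mu_{\tau_l,\psi}$ have a coupling $\pi_l$ supported in $\Omega_{\delta(\varphi,\psi)}\subseteq Y$. Fix a fully supported $m\in\prob(Y)$. Lemma~\ref{chains}(i), applied to
\[
\pi_\tau=(1-\eps)\sum_lg_l(\tau)\pi_l+\eps m,
\]
gives a full chain map $\theta\colon C(Y)\to A_\omega$. Its marginals $\theta_i(f)=\theta(f\circ\mathrm{pr}_i)$ are chain maps. They satisfy \eqref{close} for $F=\lip(X)$ because $Y\subseteq\Omega_r$, and \eqref{marginals} with $3\eps$ in place of $\eps$. They are also linked. Indeed, if $U\subseteq X$ is open and nonempty, then so is $(U\times U)\cap Y$ in $Y$, and we can take $b=\theta(k)$ for a nonzero $k\ge0$ supported there. So Proposition~\ref{transfer} applies.
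\end{proof}

Without real rank zero, neither the hypothesis on $K^1(X)$ nor the dependence on the geometry of $X$ can be removed.

\begin{theorem}\label{sharp}
Let $A$ be well-behaved and not of real rank zero.
\begin{enumerate}
\item If $K^1(X)$ is not a torsion group, there are unital embeddings $\varphi,\psi\colon C(X)\to A$ that agree on $\uK$ and satisfy $\delta(\varphi,\psi)=0<d_U(\varphi,\psi)$.
\item For every $c>0$ there are a circular arc $X\subseteq\cc$, with the Euclidean metric, and unital embeddings $\varphi,\psi\colon C(X)\to A$ with $d_U(\varphi,\psi)>c\,\delta(\varphi,\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions with values in $[0,\frac12]$ generate the group $\aff(T(A))$. By Lemma~\ref{support}(ii), one of them, $g$, is at distance $\eta>0$ from $\rho(K_0(A))$.

Let $B$ be a simple, unital, infinite-dimensional inductive limit of prime dimension drop algebras with $T(B)\cong T(A)$ \cite[Theorem 4.5]{JS}. It is nuclear and $\mathcal Z$-stable. By strict comparison and \cite[Theorem 8.11]{Thiel}, the Cuntz semigroups of $B$ and $A$ consist of classes of projections and of strictly positive lower semicontinuous affine functions on this simplex. The morphism that sends $[1]$ to $[1]$ and fixes the functions lifts to a unital embedding $B\subseteq A$ by \cite[Theorem 1.0.1]{Robert}, and restriction identifies $T(A)$ with $T(B)$. By \cite[Corollary C]{CGSTW}, every continuous affine map from $T(B)$ to the fully supported measures on a continuum $X$ is induced by a unital embedding $C(X)\to B$, with the $K$-theory of a point evaluation.

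(i) Let $\varphi\colon C(X)\to B$ be a unital embedding. Choose $\xi\in K^1(X)$ of infinite order and a homomorphism $\lambda\colon K^1(X)\to\aff(T(B))$ with $\lambda(\xi)=g$. Recall the natural maps
\[
\aff(T(\,\cdot\,))\xrightarrow{\ \mathrm{Th}\ }\overline K_1^{\mathrm{alg}}\xrightarrow{\ \Pi\ }K_1,\qquad\zeta^{(n)}\colon K_0(\,\cdot\,;\zz/n)\to\overline K_1^{\mathrm{alg}}
\]
of \cite[\S\S2--3]{CGSTW}. Here $\ker\mathrm{Th}=\overline{\rho(K_0)}$, $\Pi\circ\mathrm{Th}=0$, and $\Pi\circ\zeta^{(n)}$ is the Bockstein map, whose range is torsion. Since $\lambda$ kills torsion, adding $\mathrm{Th}\circ\lambda\circ\Pi$ to $\overline K_1^{\mathrm{alg}}(\varphi)$ preserves compatibility with all of these maps. With $\uK$ and traces unchanged, we obtain a new morphism of the total invariant, which by \cite[Theorem B]{CGSTW} is induced by a unital embedding $\psi$. As maps into $A$, $\varphi$ and $\psi$ agree on $\uK$ and traces, but on a lift of $\xi$ they differ by $\mathrm{Th}(g)\ne0$ in $\overline K_1^{\mathrm{alg}}(A)$. So they are not approximately unitarily equivalent.

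(ii) For $0<L<\pi$, let $X=\{e^{it}\mid|t|\le L\}$ and let $m$ be normalised arc length. Choose embeddings with
\[
\mu_{\tau,\varphi}=\tfrac12m+\tfrac12\delta_{e^{-iL}},\qquad
\mu_{\tau,\psi}=\mu_{\tau,\varphi}+g(\tau)(\delta_{e^{iL}}-\delta_{e^{-iL}}).
\]
Then $\delta(\varphi,\psi)\le2\sin L$, which tends to $0$ as $L\to\pi$. Taking logarithms of $u=\varphi(\id)$ and $v=\psi(\id)$ shows that $\frac L\pi g\in\Det(vu^*)$. For $L$ close to $\pi$, every element of $\Det(vu^*)$ therefore has norm at least $\eta/2$, and $\ell(u,v)\ge\pi\eta$ by Lemma~\ref{circle}. The real and imaginary parts of $\id$ lie in $\lip(X)$, so Proposition~\ref{unitarylower} gives $d_U(\varphi,\psi)\ge\frac12d_U(u,v)\ge\sin(\pi\eta/2)$.
\end{proof}

\begin{corollary}\label{iff}
Let $A$ be well-behaved. Say that Weyl's formula holds for $(X,A)$ if \eqref{weyl} holds for all unital embeddings $C(X)\to A$ that agree on $\uK$.
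\begin{enumerate}
\item It holds for every continuum $X$ if and only if $A$ has real rank zero.
\item If $X$ has connected tubes, it holds for $(X,A)$ if and only if $A$ has real rank zero or $K^1(X)$ is a torsion group.
\end{enumerate}
\end{corollary}

The simplest space in Theorem~\ref{sharp}(i) is the circle. For unitaries, the effect of the obstruction can be computed exactly.

\begin{theorem}\label{unitaries}
Let $A$ be well-behaved and let $u,v\in A$ be unitaries with spectrum $\TT$. Then, with $\ell$ as in \eqref{ell},
\[
d_U(u,v)=2\sin\big(\tfrac12\min\{\ell(u,v),\pi\}\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{unitarylower}, it suffices to show that $d_U(u,v)\le2\sin(r/2)$ when $\ell(u,v)<r<\pi$. Choose $g\in\Det(vu^*)$ with $\Lambda_{g(\tau)}(\mu_{\tau,u},\mu_{\tau,v})<r$ for all $\tau$, and let $Y=\TT\times[-r,r]$, with coordinates $(z,t)$. Apply Lemma~\ref{simplex} to $g$ and finitely many of the functions $\widehat{f(u)},\widehat{f(v)}$, and let $\pi_l\in\prob(Y)$ be given by Lemma~\ref{circle} at the trace $\tau_l$. Realising $\sum_lg_l\pi_l$ by Lemma~\ref{chains}(i) and using the $\eps$-test, we obtain a unital $^*$-homomorphism $\theta\colon C(Y)\to A_\omega$ with
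\[
\widehat{\theta(f(z))}=\widehat{f(u)},\qquad\widehat{\theta(f(e^{it}z))}=\widehat{f(v)},\qquad\widehat{\theta(t)}=2\pi g
\]
for all $f\in C(\TT)$. By Corollary~\ref{tracial}(ii), we may assume that $\theta(z)-u\in J$.

Put $h=\theta(t)$ and $v'=e^{ih}u$. Then $\|v'-u\|\le2\sin(r/2)$. Since $v'=\theta(e^{it}z)$ modulo $J$, the maps from $C(\TT)$ defined by $v'$ and $v$ agree on traces. Since $v'v^*=e^{ih}(vu^*)^*$, they agree on $\uK$, and $\Det(v'v^*)$ contains $\hat h/2\pi-g$, which vanishes on $T_\omega$. By Theorem~\ref{uniqueness}(iii), $v'$ and $v$ are unitarily equivalent.
\end{proof}

For example, let $u$ be a Haar unitary in $\mathcal Z$ or $\cs_r(\mathbb F_n)$, where $\rho(K_0)=\zz$. Then $d_U(u,\lambda u)=|1-\lambda|$ for $\lambda\in\TT$, although $u$ and $\lambda u$ have the same spectral measure and $K_1$-class.

Finally, we return to normal elements. Despite Example~\ref{krause}, the distance between their orbits can still be computed from traces.

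\begin{theorem}\label{normal}
Let $A$ be well-behaved and let $x,y\in A$ be normal elements with the same connected spectrum $X$. Suppose that either
\begin{enumerate}
\item $A$ has real rank zero and $[\lambda-x]=[\lambda-y]$ in $K_1(A)$ for all $\lambda\notin X$, or
\item $X$ is star-shaped.
\end{enumerate}
Then
\[
d_U(x,y)\le\sup_{\tau\in T(A)}\varrho(\mu_{\tau,x},\mu_{\tau,y})\le\delta(x,y).
\]
The first inequality is an equality if all traces on $A$ are MF, and in particular if $A$ is nuclear and satisfies the UCT.
\end{theorem}

\begin{proof}
In view of \eqref{diagonal} and Proposition~\ref{normallower}, we need only prove the first inequality. In case (i), $K^0(X)=\zz$ and $K^1(X)$ is free and generated by the classes of the functions $\lambda-\id$. So the two embeddings agree on $\uK$, and Corollary~\ref{rrzero} applies with $F=\{\id\}$.

In case (ii), translate so that $X$ is star-shaped about $0$, and let $r$ exceed the supremum. Apply Lemma~\ref{simplex} to finitely many of the functions $\widehat{f(x)},\widehat{f(y)}$. Choose normal matrices $a_l,b_l\in M_{k_l}$ with spectra in $X$ and $\|a_l-b_l\|\le r$, whose eigenvalue distributions are close to $\mu_{\tau_l,x}$ and $\mu_{\tau_l,y}$. By Lemma~\ref{projections}(iii) and (iv), there is a unital $^*$-homomorphism $\bigoplus_lM_{k_l}\to M$ under which the unit of $M_{k_l}$ has trace $g_l$. Cones over finite-dimensional algebras are projective \cite{Loring}, so this map lifts to a sequence of contractive order zero maps $\kappa_n$ into $A$.

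The elements $\kappa_n(\bigoplus_la_l)$ and $\kappa_n(\bigoplus_lb_l)$ are normal, are within $r$ of each other, and have spectra in $[0,1]\cdot X=X$. By the $\eps$-test, there are normal $x',y'\in A_\omega$ with spectra in $X$ and $\|x'-y'\|\le r$ that have the same spectral measures as $x,y$ for every limit trace. Since $X$ is contractible, all unital maps from $C(X)$ agree on $\uK$. By Theorem~\ref{uniqueness}(ii), $x'$ is unitarily equivalent to $x$, and $y'$ to $y$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not need $A$ to be separable. As in \cite[Theorem 4.15]{JSV}, pass to a separable elementary submodel $C\subseteq A$ that contains both images and in which $\varphi$ and $\psi$ already agree on $\uK$. It is simple and exact, and inherits stable rank one and, where applicable, real rank zero. Cuntz subequivalence over $C$ is the same as over $A$. So $C$ inherits almost unperforation, hence strict comparison \cite{R04}, and $\delta=d_W$ takes the same value in both algebras. An upper bound for $d_U$ in $C$ is also one in $A$.
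\end{remark}

\begin{remark}
Some questions remain outside real rank zero. We have shown that connected tubes suffice and that some geometric condition is needed, but we have not characterised the metrics for which Weyl's formula holds. When $K^1(X)$ is not a torsion group, we have an exact formula only for the distance between unitaries.
\end{remark}

\end{document}
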